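\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Cylinders over contractible affine threefolds fibered by planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth contractible complex affine threefold containing
$(\A^1\setminus\{0\})\times\A^2$ as an open subset is either $\A^3$ or has the
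same $\A^1$-cylinder as a Koras--Russell threefold $x^2y+z^r+t^s+x=0$. The
exponents $r,s$ are read off from the complement of the open subset. In
particular, all smooth threefolds $x^ny+z^2+t^3+xq(x,z,t)=0$ have isomorphic
cylinders, and cancellation fails for a pair of contractible cubics. In general
these isomorphisms cannot be chosen to preserve the fibrations given by $x$.
\end{abstract}
\maketitle

\section*{Introduction}

The generalized Cancellation Problem is the question of how much of a complex
variety $X$ can be recovered from its cylinder $X\times\A^1$. By Iitaka and
Fujita \cite{IF77}, nothing is lost when $X$ has nonnegative logarithmic Kodaira
dimension. Without this assumption, there are counter-examples among smooth
affine surfaces \cite{Da89} and among factorial threefolds \cite{FM08}. Even the
affine space $\A^d$ is not determined by its cylinder when $d\geq4$
\cite{OAI26,ADWW26}. The case of $\A^3$ is open, and this is one reason to study
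cylinders over contractible threefolds.

The first contractible counter-examples in dimension three are due to Dubouloz,
Moser-Jauslin and Poloni \cite{DMP11}. They belong to the family
\[
V_{n,q}=\{x^ny+z^r+t^s+xq(x,z,t)=0\}\subset\A^4,
\]
where $n\geq2$, the integers $r,s\geq2$ are coprime, and $q(0,0,0)\neq0$. For
$(r,s)=(2,3)$, the member $V_{2,1}$ is the Russell cubic, which Makar-Limanov
\cite{ML96} distinguished from $\A^3$. For the same exponents, it is shown in
\cite{DMP11} that the cylinder over $V_{n,q}$ is independent of $q$, provided that
$n$ is fixed and $q$ involves only the variable $x$. Dubouloz and Fasel
\cite{DF18} extended this to all $(r,s)$ under the same two restrictions, and
Dubouloz and Ghosh \cite{DG25} gave analogues in higher dimension. The
isomorphism types of the threefolds $V_{n,q}$ themselves are studied in
\cite{DMP14}.

Each $V_{n,q}$ is a trivial $\A^2$-bundle over $\{x\neq0\}$, completed by one
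degenerate fiber. Here we remove both restrictions, and we also drop the
assumption that the threefold is given by an equation. We show that the
degenerate fiber alone determines the cylinder.

\begin{thm*}
Let $X$ be a smooth contractible complex affine threefold, not isomorphic to
$\A^3$, which contains a Zariski open subset
$U\simeq(\A^1\setminus\{0\})\times\A^2$. Then there are coprime integers
$r,s\geq2$ such that $X\setminus U$ is the cylinder over the plane curve
$\{z^r+t^s=0\}$, and
\[
X\times\A^1\simeq\{x^2y+z^r+t^s+x=0\}\times\A^1.
\]
\end{thm*}

The isomorphisms of \cite{DMP11,DF18} respect the fibration given by $x$. Such
isomorphisms cannot suffice for the Theorem. For instance, the two cubics
\[
x^2y+z^2+t^3+x=0\qquad\text{and}\qquad x^2y+z^2+t^3+x+xt=0
\]
have isomorphic cylinders, but no isomorphism preserves the divisor $\{x=0\}$,
even after adding more variables. The Theorem does not decide whether these
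cylinders are isomorphic to $\A^4$, nor whether they really depend on $\{r,s\}$.
It reduces the first question, for the whole class considered, to one threefold
for each pair of exponents.

Section 1 constructs the isomorphisms. We alternate between deformations
along $\{x=0\}$ and along $\{t=0\}$. The first kind extends the method of
\cite{DMP11}, with a lifting argument in the manner of \cite{EMV07}. The second
uses the fibration by Danielewski surfaces given by $t$, an idea of Dubouloz
\cite{Du09} developed in \cite{DMP10} and in Poloni's proof that the cylinder over
the Russell cubic is flexible \cite{Po26}. We combine it with a commutator
formula from Anders\'en--Lempert theory (see \cite{KK08}). Section 2 shows that
$X$ is a hypersurface of a special form. As in the characterizations of
polynomial rings by Sathaye \cite{Sa83}, Miyanishi \cite{Mi84} and Kaliman
\cite{Ka02}, we reach $X$ from $\A^3$ by successive affine modifications. A trace
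computation controls their centers, which in our case are singular.

\section{Main results}

Fix coprime integers $r,s\geq2$, in either order, and put $f=z^r+t^s$. The
threefolds $V_{n,q}$ are smooth, and contractible by \cite[Theorem 3.1]{KZ99}.
After rescaling $x$ and $y$, we always assume that $q(0,0,0)=1$.

We need a larger class of equations. A polynomial $F\in\C[x,y,z,t]$ is called
\emph{admissible of type $(r,s)$} if it is a variable of
$\C[x^{\pm1}][y,z,t]$ over $\C[x^{\pm1}]$ and
\begin{equation}\label{eq:adm}
F\equiv f+xq(z,t)+xyh \mod x^2,
\end{equation}
where $q(0,0)=1$ and either $h=0$ or $h=t^m$ with $m\geq1$. The equation of
$V_{n,q}$ is admissible with $h=0$. The polynomial $z^3+(t^2+xy/2)^2+x+xt$ is
admissible of type $(3,4)$ with $h=t^2$.

If $u$ is a prime element of an affine domain $B$ and $\phi\in B\setminus uB$,
then $B[w]/(u^nw+\phi)$ is isomorphic to the subring $B[\phi/u^n]$ of
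$B[u^{-1}]$. This affine modification depends only on $u^n$ and the ideal
$(u^n,\phi)$. For $F\in\C[x,y,z,t]$ not divisible by $x$, we write
\[
M_n(F)=\{x^nw+F=0\}\subset\A^5.
\]

\begin{lem}\label{lem:slice}
If $F$ is admissible, then $\{F=0\}\times\A^1\simeq M_N(F)$ over $\Spec\C[x]$
for all large $N$.
\end{lem}

\begin{proof}
Let $B=\C[x,y,z,t]$. There is a locally nilpotent derivation $\partial$ of
$B[x^{-1}]$ with $\partial x=0$ and $\partial F=1$. For large $N$, the derivation
$x^N\partial$ preserves $B$, and it sends $F/x^N$ to $1$. By the slice theorem,
$B[F/x^N]$ is a polynomial ring in one variable over its quotient by $F/x^N$.
This quotient is $B/(F)$.
\end{proof}

\begin{thm}\label{thm:main}
With this notation, we have the following statements.
\begin{enumerate}
\item Let $X\not\simeq\A^3$ be a smooth contractible affine threefold with a
Zariski open subset $U\simeq(\A^1\setminus\{0\})\times\A^2$. Then $X$ is
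isomorphic to the zero set of an admissible polynomial of some type, in such a
way that $U=\{x\neq0\}$.
\item If $F$ is admissible of type $(r,s)$, then
$\{F=0\}\times\A^1\simeq V_{2,1}\times\A^1$.
\item Let $k\geq1$. There is an isomorphism
$V_{n,q}\times\A^k\simeq V_{n',q'}\times\A^k$ preserving the divisor $\{x=0\}$
if and only if, for some $\mu\in\C^*$,
\[
q'(0,z,t)\equiv q(0,\mu^sz,\mu^rt)\mod (z^{r-1},t^{s-1}).
\]
\end{enumerate}
\end{thm}

Statements (1) and (2) give the Theorem of the introduction. We prove (2) and (3)
now, and (1) in Section 2.

\begin{proof}[Proof of (2) and (3)]
For $q,\alpha,\beta\in\C[x,z,t]$ taking the values $1,0,0$ at the origin, put
\[
W(q;\alpha,\beta)=\{f+x(q+\alpha y+\beta w)=0\}\subset\A^5.
\]
Exchanging $y$ and $w$ exchanges $\alpha$ and $\beta$, and
$W(q;0,x^{n-1})\simeq V_{n,q}\times\A^1$. We use two rules, where $a,b\geq1$.
\begin{itemize}
\item[(A)] Up to isomorphism, $W(q;\alpha,x^a)$ is unchanged if $q$ and $\alpha$
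are altered modulo $(x,z^{r-1},t^{s-1})$.
\item[(B)] If $\alpha\equiv\pm x^a$ mod $t$, then up to isomorphism
$W(q;\alpha,t^b)$ is unchanged if $q$ and $\alpha$ are altered modulo $t$.
\end{itemize}
Rule (A) follows from Lemma \ref{lem:x} below, as
$W(q;\alpha,x^a)=M_{a+1}(f+xq+x\alpha y)$. For (B), the function
$v=q+\alpha y+t^bw$ identifies $W(q;\alpha,t^b)$ with
\[
\{xv+f=0,\ \ t^bw+(q+\alpha y-v)=0\}\subset\A^6,
\]
and Lemma \ref{lem:t} below applies with $\phi=q+\alpha y-v$.

We first remove $q$. Applying (A), (B) and (A) in turn gives
\[
W(q;0,x^{n-1})\simeq W(q;t^s,x^{n-1})\simeq W(q|_{t=0};t^s,x^{n-1})
\simeq W(q|_{t=0};0,x^{n-1}).
\]
So we may set $t=0$ in $q$ without changing $V_{n,q}\times\A^1$. Exchanging the
roles of $(z,r)$ and $(t,s)$, we may also set $z=0$, and by (A) we may set $x=0$.
Hence $V_{n,q}\times\A^1\simeq V_{n,1}\times\A^1$. Next, Lemmas \ref{lem:slice}
and \ref{lem:x} give
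\[
V_{n,1}\times\A^1\simeq M_N(f+x+x^ny)\simeq M_N(f+x+x^2y)\simeq V_{2,1}\times\A^1
\]
for large $N$. This proves (2) for all the threefolds $V_{n,q}$.

Now let $F$ be any admissible polynomial, written as in \eqref{eq:adm}. By the
same two lemmas, $\{F=0\}\times\A^1\simeq W(q;h,x^a)$ for some $a\geq s$. If
$h=0$, this is the cylinder over $V_{a+1,q}$. Suppose that $h=t^m$. By (B),
\[
W(q;x^a,t^m)\simeq W(q;(x+t)^a,t^m).
\]
The substitution $t\mapsto t-x$ transforms the right-hand side into
$W(\tilde q;t^a,(t-x)^m)$, where
\[
\tilde q=q(z,t-x)+\frac{(t-x)^s-t^s}{x}.
\]
Since $s\geq2$, we still have $\tilde q(0,0,0)=1$. Rule (B), a change of sign of
$w$ if needed, and rule (A) now give
\[
W(\tilde q;t^a,(t-x)^m)\simeq W(\tilde q;t^a,x^m)\simeq W(\tilde q;0,x^m)
\simeq V_{m+1,\tilde q}\times\A^1.
\]
Thus (2) holds in all cases.

Suppose that the congruence in (3) holds. After the substitution
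\[
(x,y,z,t)\mapsto(\mu^{rs}x,\mu^{rs(1-n)}y,\mu^sz,\mu^rt)
\]
in the equation of $V_{n,q}$, we may assume that $\mu=1$. Lemmas
\ref{lem:slice} and \ref{lem:x} then provide an isomorphism of cylinders over
$\Spec\C[x]$.

Conversely, let $\varphi$ be an isomorphism from the coordinate ring of
$V_{n,q}\times\A^k$ to that of $V_{n',q'}\times\A^k$ which preserves the prime
ideal $(x)$. The units of these rings are constant, so $\varphi(x)=\lambda x$
with $\lambda\in\C^*$. The normalization of $\{x=0\}$ is an affine space with a
coordinate $\theta$ such that $z$ and $t$ are constant multiples of $\theta^s$
and $\theta^r$. The preimage of the singular locus is $\{\theta=0\}$, so
$\varphi$ multiplies $\theta$ by some $\mu\in\C^*$. Hence
$\varphi(z)\equiv\mu^sz$ and $\varphi(t)\equiv\mu^rt$ modulo $x$. Applying
$\varphi$ to the equation of $V_{n,q}$, we obtain
\[
\mu^{rs}f+\lambda x\,q(0,\mu^sz,\mu^rt)\in x\cdot(x,z^{r-1},t^{s-1}).
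\]
Substitute $f=-xq'-x^{n'}y$ and divide by $x$. This gives
$\mu^{rs}q'(0,z,t)\equiv\lambda q(0,\mu^sz,\mu^rt)$ modulo $(z^{r-1},t^{s-1})$,
and the constant terms show that $\lambda=\mu^{rs}$.
\end{proof}

\begin{para}\label{par:approx}
Both lemmas are proved by successive approximation. Let $u$ be a prime element of
an affine domain $B$. For $\phi,\phi'\in B\setminus uB$, write $\phi\sim_k\phi'$
if $\Theta(\phi)\equiv e\phi'$ mod $u^k$ for some $e\in1+uB$ and some
$\C[u]$-automorphism $\Theta$ of $B$. This is an equivalence relation, and it
implies that $B[\phi/u^k]\simeq B[\phi'/u^k]$ over $\C[u]$. If $\phi'\sim_k\phi$,
then $\phi'\sim_{k+1}\phi+u^kg$ for some $g\in B$. So if
\begin{equation}\label{eq:step}
\phi\sim_{k+1}\phi+u^kg
\end{equation}
for all $g\in B$ and all $k\geq k_0$, then $\phi'\sim_{k_0}\phi$ implies
$\phi'\sim_n\phi$ for every $n$.

Let $\mathfrak g$ be the vector space of finite sums of locally nilpotent
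$\C[u]$-derivations of $B$. For such a sum $\xi=\sum\delta_i$ and for $k\geq1$,
the composition $\Theta$ of the automorphisms $\exp(u^k\delta_i)$ satisfies
\begin{equation}\label{eq:int}
\Theta\equiv\mathrm{id}+u^k\xi\mod u^{k+1}.
\end{equation}
\end{para}

\begin{lem}\label{lem:x}
Let $F,F'\in\C[x,y,z,t]$ be congruent modulo $x^2$ to $f+xQ$ and $f+xQ'$, where
$Q,Q'\in\C[y,z,t]$. Suppose that $Q\equiv1$ modulo $\mathfrak m=(z,t)$ and that
$Q'\equiv Q$ modulo $J=(z^{r-1},t^{s-1})$. Then $M_n(F)\simeq M_n(F')$ over
$\Spec\C[x]$ for every $n$.
\end{lem}

\begin{proof}
We apply \ref{par:approx} with $B=\C[x,y,z,t]$, $u=x$ and $\phi=F$. By a theorem
of Anders\'en \cite{An90}, every derivation of $\C[y,z,t]$ with zero divergence
is a finite sum of locally nilpotent ones, so it belongs to $\mathfrak g$.

Let $g=af_z+bf_t\in J$. Choose $c$ so that
$\xi=a\partial_z+b\partial_t+c\partial_y$ has zero divergence. Then
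\eqref{eq:int} gives \eqref{eq:step} for this $g$, for all $k\geq1$ and all
$\phi\equiv f$ mod $x$. In particular $F\sim_2F'$. It remains to prove
\eqref{eq:step} for $k\geq2$, and it is now enough to do so for one $g$ in each
class of $\C[y,z,t]/J$.

Let $\varepsilon=\frac1rz\partial_z+\frac1st\partial_t$. For $a\in\C[y,z,t]$, the
derivation
\[
\xi=a\varepsilon+b\partial_y,\qquad
b=-\int_0^y\Bigl(\varepsilon(a)+\bigl(\tfrac1r+\tfrac1s\bigr)a\Bigr)dy,
\]
has zero divergence. Choose $\Theta\equiv\mathrm{id}+x^{k-1}\xi$ mod $x^k$.
Modulo $x^k$, it multiplies $z$ by $1+x^{k-1}a/r$ and $t$ by $1+x^{k-1}a/s$. As
$2k-2\geq k$, we get $\Theta(f)\equiv(1+x^{k-1}a)f$ modulo $x^kJ+(x^{k+1})$.
Moreover $\Theta(F-f)\equiv F-f+x^k\xi(Q)$ mod $x^{k+1}$. Therefore
\[
\Theta(F)\equiv(1+x^{k-1}a)\bigl(F+x^k(L(a)+j)\bigr)\mod x^{k+1}
\]
for some $j\in J$, where $L(a)=a\varepsilon(Q)+bQ_y-aQ$. The map $L$ is
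$\C$-linear. If $a\in\mathfrak m^i$, then $b\in\mathfrak m^i$, and
$L(a)\equiv-a$ mod $\mathfrak m^{i+1}$ because $\varepsilon(Q)$, $Q_y$ and $Q-1$
lie in $\mathfrak m$. Since $J$ contains a power of $\mathfrak m$, the image of
$L$ meets every class modulo $J$.
\end{proof}

\begin{lem}\label{lem:t}
Let $B=\C[x,v,z,t,y]/(xv+f)$. Let $\phi,\phi'\in B$ both be congruent modulo $t$
to $p(x,z)+cx^ny-v$, where $p(0,0)=1$, $c\in\C^*$ and $n\geq1$. Then
$B[\phi/t^m]\simeq B[\phi'/t^m]$ for every $m$.
\end{lem}

\begin{proof}
We apply \ref{par:approx} with $u=t$ and $k_0=1$. Let $T=\Spec B/(t,\phi)$. It is
enough to show that every regular function on $T$ is the restriction of
$\xi(\phi)$ for some $\xi\in\mathfrak g$. Indeed, if
$\xi(\phi)\equiv g+b\phi$ mod $t$, then \eqref{eq:int} gives
$\Theta(\phi)\equiv(1+t^kb)(\phi+t^kg)$ mod $t^{k+1}$, which is \eqref{eq:step}.

We first produce elements of $\mathfrak g$. Put $P=xv+f$ and
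$B_0=\C[x,v,z,t]/(P)$, so that $B=B_0[y]$. Let $\delta$ be a locally nilpotent
$\C[t]$-derivation of $B_0$, extended by $\delta(y)=0$. For $\psi\in B_0$ and
$\lambda\in\C$, conjugating $y^j\delta$ by $y\mapsto y+\lambda\psi$ gives the
locally nilpotent derivation
$(y+\lambda\psi)^j(\delta-\lambda\delta(\psi)\partial_y)$. This expression is a
polynomial in $\lambda$, so its coefficients lie in $\mathfrak g$. The
coefficient of $\lambda$ shows that
\begin{equation}\label{eq:comm}
b_y\,\delta-\delta(b)\,\partial_y\in\mathfrak g
\end{equation}
for $b=\psi y^j$. By linearity, this holds for all $b\in B$ and for all sums of
such derivations $\delta$.

For $a\in B_0$, let $\delta_a=\Jac_{x,v,z}(P,a,\cdot)$. The derivations
$\delta_x=f_z\partial_v-x\partial_z$ and $\delta_v=v\partial_z-f_z\partial_x$ are
locally nilpotent. The automorphism $\gamma_\lambda$ fixing $v,t$ and given by
\[
\gamma_\lambda(z)=z+\lambda v,\qquad
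\gamma_\lambda(x)=x-\frac{(z+\lambda v)^r-z^r}{v}
\]
preserves $P$ and has Jacobian $1$. So it conjugates $\delta_x$ to
$\delta_{\gamma_\lambda(x)}$. The coefficient of $\lambda^{r-1}$ in
$\gamma_\lambda(x)$ is $-rzv^{r-2}$. Using also the symmetry between $x$ and $v$,
we see that $\delta_a$ is a sum of locally nilpotent $\C[t]$-derivations of $B_0$
for each $a$ in
\[
H=\{x,\ v,\ zv^{r-2},\ zx^{r-2}\}.
\]
For $a\in H$ and $b\in B$, let $\xi_{a,b}\in\mathfrak g$ be the derivation
\eqref{eq:comm} with $\delta=\delta_a$. Expansion along the last column gives
$\xi_{a,b}(\phi)=\Jac_{x,v,z,y}(P,a,\phi,b)$.

Eliminating $v$ identifies $T$ with the surface $\{cx^{n+1}y+xp+z^r=0\}$ in
$\A^3$, which is smooth. Thus $T$ is a smooth complete intersection
$\{P=\phi=0\}$ in $\{t=0\}\simeq\A^4$. By adjunction it carries a nowhere
vanishing $2$-form $\omega$ such that
\[
d(b\,da)=\xi_{a,b}(\phi)\,\omega\quad\text{on }T.
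\]
Let $\mathcal M$ be the $\cO(T)$-module of $1$-forms generated by the $da$,
$a\in H$. We have to prove that $d\mathcal M=\Omega^2(T)$.

The module $\mathcal M$ contains $dx$ and $dv$, hence also $v^{r-2}dz$ and
$x^{r-2}dz$. Since $x$ and $v$ have no common zero on $T$, it contains $dz$.
Integration with respect to $y$ shows that every polynomial $1$-form in $x,y,z$
is a combination of $dx$ and $dz$ plus an exact form. So
$d\mathcal M=d\Omega^1(T)$. By Grothendieck's comparison theorem \cite{Gr66},
$\Omega^2(T)/d\Omega^1(T)\simeq H^2(T,\C)$. Finally, $x$ vanishes to order $r$
along the line $\ell=\{x=z=0\}$, and
$T\setminus\ell\simeq(\A^1\setminus\{0\})\times\A^1$. In the Gysin sequence
\[
H^1(T\setminus\ell,\C)\to H^0(\ell,\C)\to H^2(T,\C)\to H^2(T\setminus\ell,\C)=0,
\]
the class of $dx/x$ has nonzero residue. Hence $H^2(T,\C)=0$.
\end{proof}

\begin{rem}
By Theorem \ref{thm:main}(3), the cylinders $V_{n,q}\times\A^1$, taken together
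with their divisors $\{x=0\}$, are classified by the orbits of an action of
$\C^*$ on an affine space of dimension $(r-1)(s-1)-1$. By (2), all these moduli
disappear when the divisor is forgotten. For $(r,s)=(2,3)$ there are two orbits,
represented by $q=1$ and $q=1+t$. The examples of \cite{DMP11} with
$q\in\C[x]$ all lie in the first one.
\end{rem}

For $(r,s)=(2,3)$, every isomorphism between two threefolds $V_{n,q}$ preserves
$\{x=0\}$ by \cite[Lemma 1]{DMP11}. Theorem \ref{thm:main} therefore has the
following consequence.

\begin{cor}
Every smooth threefold $\{x^ny+z^2+t^3+xq(x,z,t)=0\}$, $n\geq2$, has the same
cylinder as the Russell cubic. Among them, the contractible cubic
$\{x^2y+z^2+t^3+x+xt=0\}$ is not isomorphic to the Russell cubic.
\end{cor}

\section{A geometric characterization}

In this section we prove Theorem \ref{thm:main}(1). We use the theorems of
Abhyankar--Moh--Suzuki and Lin--Zaidenberg \cite{AM75,Su74,LZ83} in the following
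form: an irreducible curve in $\A^2$ homeomorphic to $\C$ is given, in suitable
polynomial coordinates, by $z=0$ or by $z^r+t^s=0$ with coprime $r,s\geq2$.

\begin{para}\label{par:setup}
Let $X=\Spec A$ and $U$ be as in the statement. Since $X$ is smooth and
contractible, $A$ is factorial and $A^*=\C^*$ \cite{Fu82}. As $U$ is affine, its
complement is a divisor, and prime equations of its components form a basis of
$\cO(U)^*/\C^*\simeq\mathbb Z$. So there is a prime element $x\in A$ with
\[
A[x^{-1}]=\cO(U)=\C[x^{\pm1},z,t].
\]
Let $S=\Spec A/xA$. In rational Borel--Moore homology, we have
$H_4^{\BM}(U)\simeq H^2(U)=0$ and $H_3^{\BM}(X)\simeq H^3(X)=0$. The localization
sequence gives
\begin{equation}\label{eq:bm}
H_3^{\BM}(S)=0.
\end{equation}

We may take $z,t\in A$. Among such pairs, choose one for which
$dx\wedge dz\wedge dt$ vanishes to the least order along $S$. Then no variable of
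$\C[z,t]$ lies in $xA$, since dividing it by $x$ would lower this order. In
particular $t$ is not constant on $S$. Define subrings of $A$ by
\[
A_{-1}=\C[x,t],\qquad A_0=\C[x,z,t],\qquad
A_{i+1}=A_i\bigl[x^{-1}(A_i\cap xA)\bigr]\quad(i\geq0),
\]
and let $R_i$ be the image of $A_i$ in $A/xA$. We shall see that each of these
modifications adjoins a single element. The next lemma turns \eqref{eq:bm} into
the tool needed for this.

For $c\in\C$, put $\cO=\C[[x,t-c]]$. Extend the $x$-adic valuation to an algebraic
closure of the fraction field of $\cO$, and let $\cV$ be its valuation ring. This
ring is Henselian, its residue field $\kappa$ is an algebraic closure of
$\C((t-c))$, and $\cV\cap\cO[x^{-1}]=\cO$.
\end{para}

\begin{lem}\label{lem:weights}
Let $R\subset A/xA$ be a finitely generated subalgebra of dimension one containing
$t$, and let $c\in\C$. There are finitely many $\C[x,t]$-algebra homomorphisms
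$\zeta:A\to\cV$, with weights $\lambda_\zeta\in\Q$, such that:
\begin{enumerate}
\item[(a)] $\sum\lambda_\zeta\,\zeta(a)\in\cO[x^{-1}]$ for every $a\in A[x^{-1}]$;
\item[(b)] for each $\C[t]$-embedding $R\to\kappa$, the weights of the $\zeta$
which induce it have sum $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline C$ be the smooth projective model of $\Spec R$. Each
$\C[t]$-embedding $R\to\kappa$ is centered at a point $b\in\overline C$ with
$t(b)=c$. Call a germ $(\Sigma,p)$ of smooth surface in $X$ a \emph{transversal}
if it meets $\{x=t-c=0\}$ exactly at $p$ and $\Sigma\cap S$ is reduced. Let
$e_b(\Sigma)$ be the sum of the local degrees over $\overline C$ of those branches
of $\Sigma\cap S$ which map to $b$.

For a transversal, $\widehat{\cO}_{\Sigma,p}$ is finite and free over $\cO$, and
\'etale over the prime $(x)$. Its $\cO$-embeddings in $\cV$ give homomorphisms
$A\to\cV$. The sum of their values at $a\in A[x^{-1}]$ is a trace, so it lies in
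$\cO[x^{-1}]$. These embeddings reduce bijectively to the
$\C[[t-c]]$-homomorphisms $\widehat{\cO}_{\Sigma,p}/(x)\to\kappa$. Hence each
embedding of $R$ centered at $b$ is induced exactly $e_b(\Sigma)$ times. It is
thus enough to show that the vectors $(e_b(\Sigma))_b$ span the whole space over
$\Q$.

Suppose that a nonzero rational vector $(\mu_b)_b$ is orthogonal to all of them.
Let $C^\circ=\overline C\setminus t^{-1}(\{c,\infty\})$. As there is a puncture
over $\infty$, some class in $H^1(C^\circ,\Q)$ has residue $\mu_b$ at every $b$.
Let $\widetilde S$ be the normalization of $S$ and let $S^\circ$ be the smooth
locus of $S\setminus\{t=c\}$. Pull the class back to
$\widetilde S\setminus\{t=c\}$ and call $\alpha$ its restriction to $S^\circ$.
Then $\alpha\neq0$, because $S^\circ\to C^\circ$ is a dominant morphism of smooth
connected varieties. By \eqref{eq:bm}, the boundary map
\[
H^1(S^\circ)\simeq H_3^{\BM}(S^\circ)\longrightarrow H_2^{\BM}(S\setminus S^\circ)
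\]
is injective. Its target has a basis formed by the irreducible curves
$L\subset S\setminus S^\circ$. By functoriality for $\widetilde S\to S$, the
coefficient of $L$ in the image of $\alpha$ is, up to sign,
\[
\sum_{\widetilde L}\deg(\widetilde L/L)\operatorname{res}_{\widetilde L}\alpha,
\]
where $\widetilde L$ runs through the curves of $\widetilde S$ over $L$. This is
zero if $L\not\subset\{t=c\}$. Otherwise, choose $g\in A$ nonconstant on $L$ and a
general point $p\in L$. Then $\Sigma=\{g=g(p)\}$ is a transversal at $p$. The
branches of $\Sigma\cap S$ lift to smooth curves crossing the $\widetilde L$
transversally, one at each point over $p$. So the coefficient equals
$\sum_be_b(\Sigma)\mu_b=0$. This contradicts $\alpha\neq0$.
\end{proof}

\begin{lem}\label{lem:tower}
There is an $l\geq1$ such that $A=A_l$ and the following hold. For
$0\leq i\leq l$, the ring $A_i/xA_i$ is a polynomial ring $R_{i-1}[Y]$ over the
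image of $A_{i-1}$. For $0\leq i<l$, the kernel of $R_{i-1}[Y]\to R_i$ is
generated by a monic polynomial.
\end{lem}

\begin{proof}
Put $y_0=z$. Let $i\geq0$, and suppose that for $0\leq j<i$ we have
\[
R_j=R_{j-1}[Y]/(P_j),\qquad y_{j+1}=P_j(y_j)/x,\qquad A_{j+1}=A_j[y_{j+1}].
\]
Here $Y$ corresponds to $y_j$, the polynomial $P_j$ is monic of degree $d_j$, and
its coefficients are lifted to $\C[t]$-linear combinations of the monomials
$y_0^{e_0}\cdots y_{j-1}^{e_{j-1}}$ with $e_k<d_k$. Write $R=R_{i-1}$, $y=y_i$ and
$N=d_0\cdots d_{i-1}$. Let $K$ be the fraction field of $R$, and let $\Delta\in R$
be the class of $\prod_{j<i}P_j'(y_j)$, which is nonzero. We note four facts.
\begin{enumerate}
\item[(i)] $R$ is free of rank $N$ over $\C[t]$, and its dual for the trace form
is $\Delta^{-1}R$. This is Euler's formula, applied to each extension
$R_{j-1}\subset R_j$.
\item[(ii)] $A_i/xA_i=R[Y]$, where $Y$ is the class of $y$. Indeed, $A_i/xA_i$ is
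a two-dimensional quotient of the domain $R[Y]$.
\item[(iii)] As an element of $\C[x^{\pm1},t][z]$, $y$ has degree $N$, and its
leading coefficient is a power of $x$. This follows from the choice of the lifts.
\item[(iv)] The locally nilpotent derivation $D=x^i\partial_z$ preserves $A_i$ and
induces $\Delta\,\partial_Y$ on $R[Y]$. This follows by induction from the chain
rule.
\end{enumerate}
If the class $\bar y$ of $y$ in $A/xA$ is transcendental over $R$, then
$A_i\cap xA=xA_i$ by (ii). Since $A_i[x^{-1}]=A[x^{-1}]$, we get $A=A_i$, and we
stop. In this case $i\geq1$, as $X\not\simeq\A^3$.

Suppose that $\bar y$ is algebraic, of degree $d$ over $K$. We claim that its
minimal polynomial has coefficients in $R$. Fix $c\in\C$, and apply Lemma
\ref{lem:weights} to $R_i$. Let $\zeta$ be one of the homomorphisms obtained, and
let $\bar\zeta:K(\bar y)\to\kappa$ be the embedding which it induces. For
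$u\in\cV$, the formula
\[
\zeta_u(a)=\sum_{j\geq0}\frac{u^j}{j!}\zeta(D^ja)
\]
defines a $\C[x,t]$-algebra homomorphism $A_i\to\cV$. By (iv), it induces the same
embedding of $R$ as $\zeta$, and the polynomial $\zeta_u(y)\in\cV[u]$ reduces to
$\bar\zeta(\bar y)+\bar\zeta(\Delta)u$. By Hensel's lemma this polynomial has a
root $u_0\in\cV$. Then $\zeta_{u_0}(z)$ is a root of $y$, viewed as a polynomial
in $z$. This root determines $\zeta_{u_0}$, and hence $\bar\zeta|_R$. All $N$
embeddings of $R$ occur by (b), and $y$ has degree $N$. So the roots of $y$
correspond bijectively to the embeddings of $R$, and each of them is obtained
with total weight $d$.

Let $\rho\in A_{i-1}$ and $k\geq1$. Choose $\Psi\in\C[x^{\pm1},t][z]$ with
$D\Psi=k\rho y^{k-1}$. Integrating a polynomial in $u$, we find that
\[
\zeta(\Psi)-\zeta_{u_0}(\Psi)=\int_{u_0}^0\zeta_u(k\rho y^{k-1})\,du
\]
lies in $\cV$ and reduces to $\bar\zeta(\bar\rho\,\bar y^k/\Delta)$. The weighted
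sum of these differences is
\[
\sum_\zeta\lambda_\zeta\,\zeta(\Psi)-d\sum_{y(z_0)=0}\Psi(z_0).
\]
The first sum lies in $\cO[x^{-1}]$ by (a), and the second in $\C[x^{\pm1},t]$ by
(iii). So the whole expression lies in $\cV\cap\cO[x^{-1}]=\cO$. By (b), its
reduction is the rational function
\[
\Tr_{K(\bar y)/\C(t)}\bigl(\bar\rho\,\bar y^k/\Delta\bigr),
\]
which therefore has no pole at $c$. As $c$ and $\rho$ are arbitrary, (i) shows
that $\Tr_{K(\bar y)/K}(\bar y^k)\in R$ for every $k\geq1$. Newton's identities
now prove the claim.

Let $P_i$ be the minimal polynomial, lifted as above. Since it is monic,
$R_i=R[Y]/(P_i)$. Hence $A_i\cap xA=(x,P_i(y))$, and the construction continues
with $y_{i+1}=P_i(y)/x$. Finally, $x^e\partial_z$ preserves $A$ for some $e$,
while $x^i\partial_z(y_i)\notin xA$ by (iv). So $i\leq e$, and the process stops.
\end{proof}

\begin{para}\label{par:curves}
Put $C_i=\Spec R_i$ for $0\leq i<l$. Then $S\simeq C_{l-1}\times\A^1$, so
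$H_1^{\BM}(C_{l-1})=0$ by \eqref{eq:bm}. This means that the normalization of
$C_{l-1}$ is $\A^1$ and maps bijectively onto it. The same holds for every $C_i$,
since $C_{l-1}\to C_i$ is finite and flat, hence surjective and open in the
euclidean topology.

Each $C_i$ also has embedding dimension at most two at every point. For $C_{l-1}$
this holds because $S$ is a hypersurface in the smooth threefold $X$. It descends
from $C_i$ to $C_{i-1}$ because $C_i$ is cut out by one equation in
$C_{i-1}\times\A^1$ and maps onto $C_{i-1}$. These properties leave very few
possibilities for the monic polynomials of Lemma \ref{lem:tower}.
\end{para}

\begin{lem}\label{lem:curve}
Let $R=\C[z,t]/(z^r+t^s)$ with coprime $r,s\geq2$, and let $P\in R[Y]$ be monic of
degree $d\geq2$. Suppose that $\Spec R[Y]/(P)$ is an integral curve, homeomorphic
to $\C$, of embedding dimension at most two. Then $P=(Y-\rho)^d-cz$ or
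$P=(Y-\rho)^d-ct$ for some $\rho\in R$ and $c\in\C^*$.
\end{lem}

\begin{proof}
Write $R=\C[\theta^r,\theta^s]\subset\C[\theta]$. After translating $Y$ by an
element of $R$, we may assume that $P$ has no term in $Y^{d-1}$. As an element of
$\C[\theta,Y]$, the polynomial $P$ is irreducible and defines a plane curve $C$
homeomorphic to $\C$. By the theorems recalled above, $P$ has at most one
critical point, and this point lies on $C$. Now $P_\theta(0,Y)=0$, so every root
of $P_Y(0,Y)$ gives a critical point. It follows that $P(0,Y)$ has a single root.
Hence $\theta$ has a single zero on the normalization of $C$, and $C$ has an
injective parametrization $\tau\mapsto(\tau^d,p(\tau))$.

Since the trace of $p$ over $\C(\theta)$ is zero, no exponent in $p$ is divisible
by $d$. For a primitive $d$-th root of unity $\eta$, the polynomial
$p(\eta\tau)-p(\tau)$ thus involves the same monomials as $p$. It vanishes only at
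$0$, by injectivity. So $p$ is a monomial, and $P=Y^d-c\theta^k$ with $c\neq0$,
$k\geq1$ and $\theta^k\in R$. If $k\notin\{r,s\}$, then $\theta^k\in(z,t)^2$ and
the embedding dimension at the origin is three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We show by induction on $i=1,\dots,l$ that $A_i$ has a presentation
$\C[x,y,z,t]/(F)$ over $\C[x]$ with the following properties. The classes of $z$
and $t$ generate the subring $R_{i-1}$ of $A_i/xA_i$, the polynomial $F$ is a
variable over $\C[x^{\pm1}]$, and
\[
F\equiv z^r+t^s+xq(z,t)+xyh\mod x^2,
\]
where $r,s\geq2$ are coprime and $h$ is a scalar multiple of a power of $t$. The
generators and the exponents may change with $i$.

By \ref{par:curves}, the plane curve $C_0$ is homeomorphic to $\C$. By the choice
made in \ref{par:setup}, its equation is not a variable. So it is $z^r+t^s$ in
suitable coordinates, and for $i=1$ we take $F=z^r+t^s+xy$.

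Suppose given such a presentation of $A_i$, with $i<l$. By Lemma
\ref{lem:tower}, $A_{i+1}=A_i[P/x]$, where $P$ lifts a monic polynomial in $y$
over $R_{i-1}$, of some degree $d$.

If $d=1$, write $P=y-\rho(z,t)$ and substitute $y=\rho+xy'$ in $F$. The new
polynomial has the required form, with $h=0$.

If $d\geq2$, then by Lemma \ref{lem:curve}, after exchanging $(z,r)$ and $(t,s)$
if necessary, we may take $P=c(t'^d-t)$ with $t'=c^{-1/d}(y-\rho(z,t))$. We use
$t'$ as a coordinate in place of $y$, and then substitute $t=t'^d+xy'$. Modulo
$x^2$, the new polynomial in $x,y',z,t'$ is
\[
z^r+t'^{ds}+xq'(z,t')+s\,xy'\,t'^{d(s-1)}
\]
for some $q'$. The integers $r$ and $ds$ are coprime because $R_i$ is a domain.

In both cases the substitution is invertible over $\C[x^{\pm1}]$, so the new
polynomial is again a variable over this ring. It is not divisible by $x$, so it
generates the ideal of relations of $A_{i+1}$. This completes the induction.

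For $i=l$ we obtain an equation $F=0$ of $X$. Along the line $\{x=z=t=0\}$, the
only partial derivative of $F$ which can be nonzero is $F_x=q(0,0)+yh(0)$. Since
$X$ is smooth, $q(0,0)\neq0$ and $h(0)=0$. After rescaling $x$ and $y$, the
polynomial $F$ is admissible.
\end{proof}

\end{document}
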